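\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\n}{{\bf n}}
\newcommand{\D}{{\cal D}}
\newcommand{\ep}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Eikonal submodels of knot soliton models:\\
all static solutions, and their symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complex eikonal equation selects, in many field theories with target space
$S^2$, a submodel with infinitely many conserved currents. We find all static
solutions of these submodels, locally and without any ansatz. In the
Faddeev--Niemi submodel every non-constant solution is a hedgehog, so there
are no solitons, and dilations become an additional symmetry. In the whole
class of models considered, the only eikonal soliton on $\RR^3$ is the Hopf
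map, up to conformal transformations.
\end{abstract}

\section{Introduction}

A static field $\n:\RR^3\to S^2$ which tends to a constant at infinity carries
a Hopf index, and for a suitable energy it may form a knot-like soliton. In
terms of the stereographic coordinate $u=(n_1+in_2)/(1-n_3)$, the energy
densities of interest are functions $F({\cal E}_2,{\cal E}_4)$ of
\begin{equation}\label{E24}
{\cal E}_2=\frac{\nabla u\cdot\nabla\bar u}{(1+u\bar u)^2},\qquad
{\cal E}_4={\cal E}_2^2-\frac{|\nabla u\cdot\nabla u|^2}{(1+u\bar u)^4}.
\end{equation}
The main examples are the Faddeev--Niemi \cite{FN}, Nicole \cite{Ni} and
Aratyn--Ferreira--Zimerman (AFZ) \cite{AFZ} models,
\begin{equation}
F_{\rm FN}={\cal E}_2+\kappa{\cal E}_4\quad(\kappa>0),\qquad
F_{\rm Ni}={\cal E}_2^{3/2},\qquad F_{\rm AFZ}={\cal E}_4^{3/4}.
\end{equation}
Adding the complex eikonal equation to the field equation gives a submodel
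with infinitely many conservation laws \cite{AFSG,ASG}. For static fields the
added equation is
\begin{equation}\label{eik}
\nabla u\cdot\nabla u=0 .
\end{equation}

Adam and S\'anchez-Guill\'en \cite{ASG,ASG2} studied the symmetries of the
static submodels by the prolongation method. For the Nicole and
Faddeev--Niemi submodels they found only the symmetries of the full models.
They noted that the Hopf map solves the first, and left open whether the second
has solutions. The singular hedgehog is a known solution of the Faddeev--Niemi
model \cite{Cho} and obeys (\ref{eik}), so the question is what else exists.
Many knotted solutions of (\ref{eik}) alone are known \cite{Ada,Wer1,Wer2}.
Arguments against eikonal Faddeev--Niemi solitons were announced as work in
progress in \cite{ASGW}, but we know of no published proof.

Here we solve the static submodels completely, for every $F$ which satisfies
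the conditions (\ref{hyp}) below. In flat space the main consequences are the
following.
\begin{itemize}
\item On any connected open set, every non-constant solution of the
Faddeev--Niemi submodel is a hedgehog,
\begin{equation}\label{hedge}
\n=O\,\frac{x-x_0}{|x-x_0|},\qquad O\in O(3).
\end{equation}
\item For the Nicole and AFZ submodels it is a hedgehog or the Hopf map, up to
a conformal transformation of space.
\item The Hopf map and its conformal images are the only solitons of any of
these submodels.
\item The point symmetries are determined for every $F$. For the
Faddeev--Niemi submodel the group is larger than the one listed in \cite{ASG}.
\end{itemize}
We work on a space of constant curvature, which costs no extra effort and
gives the corresponding classification for the three named models on $S^3$
and $H^3$.

The closest earlier results belong to differential geometry, where solutions
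of (\ref{eik}) are called horizontally weakly conformal. For $F={\cal E}_2$
the submodel describes harmonic morphisms. On three-dimensional space forms
these were classified by Baird and Wood, and depend on free holomorphic
functions \cite{BW}. This is the case which we exclude. Bryant \cite{Bry}
classified harmonic morphisms with one-dimensional fibres on space forms of
dimension at least four, and Pantilie \cite{Pan} did so on conformally flat
spaces of these dimensions. Our strategy, a normal form of the metric followed
by differentiation of the curvature equations, is Bryant's. In dimension three,
Heller \cite{Hel} proved under a non-degeneracy assumption that the Hopf map is
the only submersive harmonic morphism on a conformally flat $S^3$. This
overlaps with our results for solutions without critical points on the whole of
$S^3$, but his argument is global. Powers of ${\cal E}_2$ lead to $p$-harmonic
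morphisms \cite{BG,Lou,OW}, and ${\cal E}_4$ to the case $p=4$ \cite{Slo1}.
Finally, the Hopf map has recently been shown to be the unique minimizer, up to
rotations, of the Faddeev--Niemi energy in its homotopy class on small
three-spheres \cite{GLZ,WZ}. We assume (\ref{eik}) instead of minimality, and
need no hypothesis on the radius, the domain or the homotopy class.

Section 2 rewrites the submodels as conditions on the metric of space. In
Section 3 we solve the compatibility conditions of these equations, which is
the main step. Section 4 lists the solutions, Section 5 derives the symmetries,
and Section 6 concludes.

\section{Geometric form of the submodels}

Let ${\cal M}$ be the complete simply connected three-space with metric $g$ of
constant curvature $C$, and let $h=4|du|^2/(1+u\bar u)^2$ be the metric of
$S^2$. We omit pull-backs by $\n$ from the notation. Where $d\n\neq0$,
Eq.~(\ref{eik}) says that the kernel of $d\n$ is spanned by a unit vector $V$,
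and that $d\n$ is conformal on $V^\perp$ with scale factor
$\lambda=(2{\cal E}_2)^{1/2}$.

The difference ${\cal E}_4-{\cal E}_2^2$ is quadratic in the left-hand side of
(\ref{eik}) and its conjugate, so its first variation vanishes at an eikonal
field. For such fields we may therefore replace $F$ by
$F({\cal E}_2,{\cal E}_2^2)$. In the resulting field equation the terms with
derivatives of the target metric cancel by (\ref{eik}), and there remains
\begin{equation}\label{eom}
\nabla\cdot\big(W(\lambda)\nabla u\big)=0,\qquad
W=\frac{d}{d{\cal E}_2}F({\cal E}_2,{\cal E}_2^2).
\end{equation}
Thus $W=1+\kappa\lambda^2$ for the Faddeev--Niemi model, and $W\propto\lambda$
for the Nicole model, the AFZ model and any other scale invariant $F$. We
assume throughout that, on $0<\lambda<\infty$,
\begin{equation}\label{hyp}
W\ \text{is real analytic, positive and not constant, and}\quad
\beta\equiv\frac{d\ln W}{d\ln\lambda}>-2 .
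\end{equation}
A \emph{solution} is a $C^2$ map from a connected open set
$\Omega\subset{\cal M}$ to $S^2$ which obeys (\ref{eik}), and obeys
(\ref{eom}) wherever $\lambda>0$.

Let $U$ be a component of the set $\{\lambda>0\}$. The principal symbol of
(\ref{eom}) is
\[
W\Big(|\xi|^2\,{\rm Id}+\frac{\beta}{2\lambda^2}\,d\n(\xi)\otimes d\n(\xi)\Big),
\]
which is positive definite because $|d\n(\xi)|\le\lambda|\xi|$ and $\beta>-2$.
A $C^2$ solution of an analytic quasilinear elliptic system is analytic
\cite{Mor}, so $\n$ is analytic on $U$.

Define the real one-form $\theta=W\,g(V,\cdot)$. Eq.~(\ref{eik}) gives
$W{*du}=\pm i\,\theta\wedge du$, so (\ref{eom}) is equivalent to
\begin{equation}\label{dth}
d\theta\wedge du=0 .
\end{equation}
With $\eta=\eta^1+i\eta^2=2du/(1+u\bar u)$ the submodel therefore takes the form
\begin{equation}\label{normal}
g=R^2h+N^2\theta^2,\qquad d\theta=2f\,\eta^1\wedge\eta^2,\qquad
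R=\frac1\lambda,\quad N=\frac1W ,
\end{equation}
for some real function $f$. The vector field $T=NV$ has $\theta(T)=1$, and
$d^2\theta=0$ gives $Tf=0$. The model enters only through the relation between
$N$ and $R$. It remains to impose that $g$ has constant curvature.

Let $\alpha$ be the real one-form on $S^2$ with $d\eta=i\alpha\wedge\eta$, so
that $d\alpha=\eta^1\wedge\eta^2$. For a quantity $X$ of spin weight $j$ we
define operators of Newman--Penrose type by
\[
dX-ij\alpha X=(TX)\,\theta+\tfrac12\big(\bar\eth X\,\eta+\eth X\,\bar\eta\big).
\]
Ordinary functions have $j=0$, while $\eth$ raises $j$ by one and $\bar\eth$
lowers it by one. We put
\begin{equation}
\begin{gathered}
s=\ln R,\qquad \ep=\beta-1,\qquad E=\frac RN\,T,\qquad p=\eth s,\qquad q=|p|^2,\\
\mu=Es,\qquad \tau=\frac{fN}{R},\qquad z=\mu+i\tau .
\end{gathered}
\end{equation}
Here $\mu/R$ and $\tau/R$ are the expansion and the twist of the fibres of
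$\n$. A prime denotes $d/ds$, so that $\beta=N'/N$. From $d^2=0$ we obtain
$[T,\eth]=0$ and
\begin{align}
\eth\bar\eth X-\bar\eth\eth X&=4i\tau\,EX-2jX,\label{c1}\\
E\eth X-\eth EX&=\ep\,p\,EX .\label{c2}
\end{align}
Further, $Tf=0$ becomes
\begin{equation}\label{Etau}
E\tau=\ep\mu\tau .
\end{equation}

For the orthonormal coframe $e^0=N\theta$, $e^1+ie^2=R\eta$, the structure
equations $de^a+\omega^a{}_b\wedge e^b=0$ are solved by
\[
\psi\equiv\omega^1{}_0+i\omega^2{}_0=z\eta-w\theta,\qquad
\gamma\equiv\omega^2{}_1=-\alpha+\frac{N\tau}{R}\,\theta+\im(\bar p\,\eta),
\]
where $w=\eth N/R=\beta Np/R$. The curvature is constant and equal to $C$ if
and only if
\[
d\psi+i\gamma\wedge\psi=CRN\,\eta\wedge\theta,\qquad
d\gamma+\frac1{2i}\,\bar\psi\wedge\psi=-CR^2\,\eta^1\wedge\eta^2 .
\]
The $\bar\eta\wedge\theta$, $\bar\eta\wedge\eta$ and $\theta\wedge\eta$
components of the first equation, and the $\eta^1\wedge\eta^2$ component of the
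second, are
\begin{equation}\label{curv}
\begin{gathered}
\eth w=pw,\qquad \eth z=pz-2ifw,\\
Tz+\tfrac12(\bar\eth w+\bar pw)+\frac{iN\tau}{R}\,z=-CRN,\\
\re\bar\eth p=L\equiv1-CR^2-\mu^2-3\tau^2 .
\end{gathered}
\end{equation}
The other components repeat these, by the pair symmetry of the curvature
tensor. Finally, (\ref{c1}) with $X=s$ gives $\im\bar\eth p=-2\mu\tau$, and so
\begin{equation}\label{M}
\bar\eth p=M\equiv L-2i\mu\tau=1-CR^2-z^2-4\tau^2 .
\end{equation}

\section{Compatibility conditions}

We first recall two standard maps. A \emph{hedgehog} sends $x\in{\cal M}$ to
the direction in which $x$ is seen from a fixed point $x_0$, the unit sphere at
$x_0$ being identified isometrically with $S^2$. For $C=0$ this is
(\ref{hedge}). For the \emph{Hopf map} $\pi:S^3\to S^2$, the metric of the
sphere of radius 2 is
\begin{equation}\label{hopf}
h+\tilde\theta^2,\qquad d\tilde\theta=\pm\,\eta^1\wedge\eta^2 .
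\end{equation}
This form characterizes $\pi$ locally, because $d\tilde\theta$ determines
$\tilde\theta$ up to the choice of a coordinate along the fibres.

\subsection{The case $p\equiv0$}

Here $w=0$, and (\ref{curv}) and (\ref{M}) give
\[
\mu\tau=0,\qquad L=0,\qquad E\mu=\tau^2-CR^2 .
\]
If $\tau\equiv0$, then locally $N\theta=dr$ and $R=R(r)$, with $R_r^2=1-CR^2$
and $R_{rr}=-CR$. So $g=dr^2+R^2h$ is the metric in geodesic polar coordinates,
and $\n$ is a hedgehog. Otherwise $\mu\equiv0$ by analyticity, $R$ is constant,
and $\tau^2=CR^2=\frac14$. Then $C>0$, the metric $R^{-2}g$ has the form
(\ref{hopf}), and $\n$ is the Hopf map.

\subsection{The basic identity}

For the rest of this section let $p\not\equiv0$. Then $s$ is not constant, so
an identity between functions of $s$ may be differentiated with respect to $s$.
By analyticity we may pass to a small open subset of $U$ on which each of the
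finitely many quantities considered is either identically zero or nowhere zero.
In particular $p\ne0$ and $\beta\neq0$ there. Define
\begin{equation}\label{delta}
\delta=\frac{RN_{RR}}{N_R}=\ep+\frac{\beta'}{\beta},\qquad\text{so that}\qquad
\ep'=\beta(\delta-\ep).
\end{equation}
Note that $\delta\equiv0$ exactly when $N=aR+b$ with constants $a\neq0$ and $b$.

For functions we write $\D X=p^{-1}\eth X$. On functions of $s$ we have
$\D=d/ds$ and $E=\mu\,d/ds$. Eqs.~(\ref{curv}) and (\ref{M}) give
\begin{gather}
\eth p=(1-\delta)p^2,\qquad \D z=z-2i\beta\tau,\qquad
\D q=(1-\delta)q+\bar M,\label{S1}\\
2E\mu=2\tau^2-2CR^2-\beta L-\beta(1+\delta)q .\label{S2}
\end{gather}
Introduce $G=\D\tau+\ep\tau$. Then
\begin{equation}\label{Ds}
\begin{gathered}
\D\mu=\mu-i\beta\tau-iG,\qquad \D\bar z=\bar z-2iG,\\
\D M=-2CR^2-2z^2+4i\beta\tau z-8\tau(G-\ep\tau),
\end{gathered}
\end{equation}
and (\ref{c2}) with $X=s$ gives
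\begin{equation}\label{Ep}
Ep=Jp,\qquad J=\D\mu+\ep\mu=\beta\bar z-iG .
\end{equation}
Eq.~(\ref{c1}) with $X=p$, divided by $p$, reads
\[
\D M-2(1-\delta)M+\delta'q=4i\tau J-2 .
\]
Inserting (\ref{M}), (\ref{Ds}) and (\ref{Ep}), we find the basic identity
\begin{equation}\label{A}
12\,\tau G=2\delta M+\delta'q .
\end{equation}

We need two more conditions. Eq.~(\ref{c2}) with $X=p$ reads
$\D J=-\delta'\mu+(1-\delta-\ep)J$. By (\ref{delta}) and (\ref{Ds}) this is
\begin{equation}\label{B}
\D G=-i\delta'\mu-2i\beta\delta\,\bar z-(1+3\ep+\delta)G .
\end{equation}
Eq.~(\ref{c2}) with $X=\tau$, together with (\ref{Etau}) and (\ref{Ep}), gives
\begin{equation}\label{Cc}
EG+(G-2\ep\tau)\,\D\mu=2(\ep'+\ep^2)\mu\tau .
\end{equation}

\subsection{Fibres with twist}

Let $\tau\neq0$. We show that either $\mu=0$, or $W\propto\lambda$ and $\n$ is
a conformal image of the Hopf map.

Suppose first that $\delta\equiv0$. Then $G=0$ by (\ref{A}), and the imaginary
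part of (\ref{Cc}) is $2\ep\beta\tau^2=0$. Hence $\ep=0$, that is,
$W\propto\lambda$. Also $\eth\tau=E\tau=0$, so $\tau$ is constant. Now $E$
commutes with $\bar\eth$, and applying this to $p$ gives $EM=M\bar z+qz$. The
imaginary part of this equation is $2E\mu=L+2\mu^2-q$. Comparison with
(\ref{S2}) gives $4\tau^2=1$. Therefore $R^{-2}g$ has the form (\ref{hopf}),
with $\tilde\theta=(N/R)\theta$, and $\n=\pi\circ\Phi$ for a conformal map $\Phi$.

Suppose next that $\delta\neq0$ and $\mu\neq0$. We derive a contradiction. By
(\ref{A}), $\im G=-\delta\mu/3$. So for some real function $k$,
\begin{equation}\label{Gk}
G=k\tau-\tfrac i3\delta\mu,\quad
\D\tau=(k-\ep)\tau-\tfrac i3\delta\mu,\quad
\D\mu=(1-\tfrac13\delta)\mu-i(\beta+k)\tau .
\end{equation}
From (\ref{B}), (\ref{Ds}) and (\ref{S1}),
\begin{equation}\label{ims}
\begin{gathered}
\im\D G=\big(-\delta'-\tfrac53\delta-\ep\delta+\tfrac13\delta^2\big)\mu,\\
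\im\D M=\big(4\ep+\tfrac83\delta\big)\mu\tau,\qquad \im\D q=2\mu\tau .
\end{gathered}
\end{equation}
Apply $\D$ to (\ref{A}), take the imaginary part and divide by $\mu\tau$. The
result is
\[
(-8k\delta+4\ep\delta)+(-12\delta'-20\delta-12\ep\delta+4\delta^2)
=-2\delta'+8\ep\delta+\tfrac{16}3\delta^2 .
\]
With $\ell=2+\delta'/\delta$ this says
\begin{equation}\label{k1}
k=-\tfrac54\ell-2\ep-\tfrac16\delta .
\end{equation}
In particular $k$ is a function of $s$ alone. We can now differentiate the
first equation of (\ref{Gk}) directly, and get
$\im\D G=-\frac13\big(k\delta+\delta'+\delta-\frac13\delta^2\big)\mu$.
Comparison with (\ref{ims}) gives
\begin{equation}\label{k2}
k=2\ell+3\ep-\tfrac23\delta .
\end{equation}
Eqs.~(\ref{k1}) and (\ref{k2}) are equivalent to
\begin{equation}\label{k3}
13\,\ell=2\delta-20\ep,\qquad 39\,k=-3\ep-14\delta .
\end{equation}

Next, $\re EG=(k'+\ep k)\mu\tau$, so the real part of (\ref{Cc}) is
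\[
k'+\big(\beta-\tfrac23\delta\big)k+\tfrac23\ep\delta-\tfrac73\beta\delta=0 .
\]
We insert $k$ from (\ref{k3}), and
$39k'=-3\beta(\delta-\ep)-14\delta(\ell-2)$. After division by $\delta$ this
leaves $21\ell=14\delta-120\beta$. Together with the first equation of
(\ref{k3}), it gives
\begin{equation}\label{k4}
7\delta'=-2\beta\delta,\qquad 7\delta=78+57\ep .
\end{equation}
Differentiating the second equation and using the first, we get
$-2\beta\delta=57\beta(\delta-\ep)$, or $59\delta=57\ep$. The second equation
then forces $\delta=-\frac32$, a constant. This contradicts the first equation,
because $\beta\neq0$.

\subsection{Fibres without twist}

Let $\tau=0$. We show that $\delta=0$ or $\mu=0$. Now $G=0$ and $M=L$, and
(\ref{S1}) and (\ref{Ds})--(\ref{A}) give
\begin{equation}\label{tf}
\begin{gathered}
2\delta L+\delta'q=0,\qquad \D\mu=\mu,\qquad \D L=2(L-1),\\
\D q=(1-\delta)q+L,\qquad Eq=2\beta\mu q .
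\end{gathered}
\end{equation}
Assume $\delta\neq0$ and $\mu\neq0$. The third equation excludes $L\equiv0$.
Hence $\delta'\neq0$, and $q=\sigma L$ with $\sigma(s)=-2\delta/\delta'\neq0$.
The fourth equation becomes
\[
\big(\sigma'+(1+\delta)\sigma-1\big)L=2\sigma .
\]
So $L$, and with it $q$ and $\mu$, are functions of $s$. On these $E=\mu\D$,
whence $q'=2\beta q$ and $E\mu=\mu^2$. The fourth equation of (\ref{tf}) and
Eq.~(\ref{S2}) now read
\[
L=(1+2\ep+\delta)q,\qquad 1-L=-\beta(\beta+\delta)q .
\]
Their sum, and the first equation of (\ref{tf}), give
\begin{equation}\label{tf2}
\ep(\ep+\delta)\,q=-1,\qquad \delta'=-2\delta(1+2\ep+\delta).
\end{equation}
We differentiate the first of these and divide by $q$:
\[
0=2\beta\ep(\ep+\delta)+\beta(\delta-\ep)(2\ep+\delta)+\ep\delta'
=\delta(\ep+\delta)(1-\ep).
\]
Thus $\ep\equiv1$, and $\delta=1$ by (\ref{delta}). Then (\ref{tf2}) gives
$q=-\frac12$, which is impossible.

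\section{Solutions of the static equations}

Besides the hedgehog and the Hopf map, Section 3 leaves two possibilities with
$p\neq0$, namely $\mu=0$ and $\tau=\delta=0$. We integrate them in turn.

If $\mu=0$, then $T$ preserves $h$, $\theta$, $R$ and $N$, so it is a Killing
field. Its length $N$ is not constant. In $\RR^3$ it is therefore a multiple of
$\partial_\varphi+\nu\,\partial_{x^3}$, for a constant $\nu$ and suitable
cylindrical coordinates $(\rho,\varphi,x^3)$. Put
\[
\zeta=x^3-\nu\varphi,\qquad y=\int\frac{\sqrt{\rho^2+\nu^2}}{\rho}\,d\rho .
\]
The metric on the space of orbits is $y_\rho^{-2}(dy^2+d\zeta^2)$. Since $N$
depends only on $\rho$, so does $\lambda$, and $h=\Lambda(y)^2(dy^2+d\zeta^2)$
with $\Lambda=\lambda/y_\rho$. This metric has curvature one if and only if
$(\ln\Lambda)_{yy}=-\Lambda^2$. For a suitable integration constant in $y$, and
up to an isometry of $S^2$, we conclude that
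\begin{equation}\label{screw}
u=e^{k_0(y+i\zeta)},\qquad \lambda=\frac{k_0\,y_\rho}{\cosh k_0y},\qquad
W(\lambda(\rho))=\frac{\rm const}{\sqrt{\rho^2+\nu^2}},
\end{equation}
with a constant $k_0>0$. Conversely, if $W$ obeys the last relation on some
interval, then $\theta=g(T,\cdot)/|T|^2$ for a Killing field $T$. So
$d\theta(T,\cdot)=0$ and $u$ is a solution. Such helical fields are known as
solutions of (\ref{eik}) alone, compare \cite{Wer2}.

If $\tau=\delta=0$, then $N=aR+b$ and locally $\theta=dt$. The first equation of
(\ref{S1}) says $\eth\eth\lambda=0$. So at fixed $t$ the Hessian of $\lambda$ on
$S^2$ is a multiple of $h$, which means that $\lambda$ is an affine function of
$\n$. The second equation says that $m=\mu/R$ depends only on $t$. Thus
\begin{equation}\label{sph}
W=\frac{\lambda}{a+b\lambda},\qquad g=\frac{h}{\lambda^2}+\frac{dt^2}{W^2},\qquad
\lambda=A_0(t)+{\bf A}(t)\cdot\n .
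\end{equation}
The definition of $\mu$, Eq.~(\ref{S2}) and the last equation of (\ref{curv})
become
\begin{equation}\label{ode}
\begin{gathered}
\dot A_0=-m(a+bA_0),\qquad \dot{\bf A}=-mb\,{\bf A},\qquad
\dot m=-aA_0-b(m^2+C),\\
A_0^2-|{\bf A}|^2=m^2+C .
\end{gathered}
\end{equation}
The differential equations preserve the constraint. Conversely, each solution
of (\ref{ode}) satisfies (\ref{curv}) where $\lambda>0$, and so defines a local
solution of the submodel. The surfaces $t={\rm const}$ are totally umbilic, with
principal curvature $m$.

We have proved the following.

\begin{theorem}\label{T1}
Let $W$ satisfy (\ref{hyp}) and let $\n$ be a solution. Each component $U$ of
$\{\lambda>0\}$ contains an open set on which one of the following holds, and
$\n$ is determined on $U$ by analytic continuation.
\begin{enumerate}
\item[(i)] $\n$ is a hedgehog.
\item[(ii)] $\n=\pi\circ\Phi$ with $\Phi$ a conformal map into $S^3$. Either
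$W\propto\lambda$, or $C>0$ and $\Phi$ is a homothety.
\item[(iii)] $T$ is a Killing field and $p\neq0$. For $C=0$, $\n$ and $W$ are
given by (\ref{screw}).
\item[(iv)] $\n$ and $W$ are given by (\ref{sph}) and (\ref{ode}), with
${\bf A}\ne0$.
\end{enumerate}
\end{theorem}

The maps in (i) and (ii) are indeed solutions. For a hedgehog $\theta$ is
closed, for the Hopf map (\ref{dth}) follows from (\ref{hopf}), and for
$W\propto\lambda$ the form $\theta$ is conformally invariant. Cases (iii) and
(iv) occur only for special $W$, and this leads to our main result.

\begin{theorem}\label{T2}
Let $W$ satisfy (\ref{hyp}), and let $\n$ be a non-constant solution on a
connected open set $\Omega\subset{\cal M}$.
\begin{enumerate}
\item[(a)] For the Faddeev--Niemi model, and for the pure powers
$W\propto\lambda^\beta$ with $\beta\neq1$, $\n$ is a hedgehog or, if $C>0$, the
Hopf map composed with a homothety. For $C=0$ the same holds for every
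algebraic function $W$ which is not of the form $\lambda/(a+b\lambda)$.
\item[(b)] For $W\propto\lambda$, in particular for the Nicole and AFZ models,
$\n=\pi\circ\Phi$ or $\n=\Phi/|\Phi|$, where $\Phi$ is a conformal embedding of
${\cal M}$ into $S^3=\RR^3\cup\{\infty\}$.
\item[(c)] Let $\Omega=\RR^3$. Suppose that $\n$ has a limit at infinity, or
that $F\ge0$, with $F>0$ for $\lambda>0$, and the energy is finite. Then
$W\propto\lambda$ and $\n=\pi\circ\Phi$. In particular the Hopf index is $\pm1$.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof.} In (a) and (b) it suffices to identify $\n$ on an open
subset of one component $U$. Indeed, by Liouville's theorem a local conformal
map extends to a conformal embedding of ${\cal M}$ into $S^3$. Each listed map
is therefore analytic on ${\cal M}$ minus at most two points, has $\lambda>0$
there, and has $\lambda\to\infty$ at those points. By analyticity it equals $\n$
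on $U$ away from those points. Since $\lambda$ is continuous on $\Omega$, the
closure of $U$ in $\Omega$ contains neither these points nor zeros of $\lambda$.
Hence $U=\Omega$.

(a) None of these $W$ allows case (iv), so we must exclude (iii). With $\mu=0$,
Eqs.~(\ref{S1}) and (\ref{Etau}) give $\D\tau=(1-2\beta)\tau$ and $E\tau=0$.
Hence $\tau=cR/N^2$ for a constant $c$, and $G=-\beta\tau$. Eqs.~(\ref{A}) and
(\ref{S2}) become
\begin{equation}\label{K}
2\delta L+\delta'q+12\beta\tau^2=0,\qquad
2\tau^2-2CR^2-\beta L=\beta(1+\delta)q ,
\end{equation}
with $L=1-CR^2-3\tau^2$.

For the Faddeev--Niemi model,
\[
N=\frac{R^2}{R^2+\kappa},\qquad\beta=2(1-N),\qquad\delta=1-4N,\qquad
\delta'=-4\beta N .
\]
Eliminating $q$ from (\ref{K}) gives
\[
2N\big(2\tau^2-2CR^2-\beta L\big)=(1+\delta)\big(\delta L+6\beta\tau^2\big).
\]
Both sides are rational functions of $R$. They agree on an interval, hence
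identically. Let $R\to0$, so that $N\to0$, $\beta\to2$ and $\delta\to1$. If
$c=0$, the limit is $0=2$. If $c\neq0$, then $\tau^2\to\infty$, and after
division by $\tau^2$ the limit is $0=18$. So (iii) does not occur.

For a pure power, $\delta=\ep$ is a non-zero constant. The first equation of
(\ref{K}) reads $\ep(1-CR^2)=-3(1+\beta)\tau^2$, where $\tau^2$ is a multiple of
$R^{2-4\beta}$. This forces $C=0$, $\beta=\frac12$ and $\tau^2=\frac19$. The
second equation then gives $q=-\frac49$, which is impossible.

For algebraic $W$ and $C=0$ we use (\ref{screw}). The functions $N(\rho)$ and
$R(\rho)$ given there are analytic for all $\rho>0$, so a polynomial relation
between them would persist as $\rho\to\infty$. But $N$ grows linearly and $R$
exponentially.

(b) Now $\ep=\delta=0$. If $\tau\not\equiv0$, Sections 3.1 and 3.3 give
$\n=\pi\circ\Phi$. If $\tau\equiv0$, then $R^{-2}g=h+a^2dt^2$. So
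$\Phi=e^{at}\n$ is a conformal map into $\RR^3$, and $\n=\Phi/|\Phi|$.

(c) We go through Theorem~\ref{T1}. By the first paragraph of this proof, case
(i) would make $\n$ a hedgehog on all of $\RR^3$, which is not continuous, and
case (ii) gives the assertion.

In case (iii), $T$ agrees on $U$ with a Killing field of $\RR^3$. Both $\n$ and
$\lambda$ are constant along its orbits in $U$, so these orbits cannot leave
$U$. If $\nu\neq0$, every orbit goes to infinity, so a limit at infinity would
make $\n$ constant on $U$. The energy is also infinite, since $U$ contains
infinitely many disjoint balls of equal positive energy. If $\nu=0$, then $U$
avoids the axis, where the Killing field vanishes. By (\ref{screw}) and
analyticity, $\lambda=k_0/\cosh k_0(\rho-\rho_0)$ on $U$, for a constant
$\rho_0$. So $\lambda$ has no zero on the boundary of $U$, and $U=\RR^3$, a
contradiction.

In case (iv) we may take $m\neq0$, since otherwise we are in case (iii). A
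surface $t={\rm const}$ is then part of a round sphere $S$. Let $S_0$ be the
component of $S\cap U$ which contains it. By analyticity, $V$ is normal to $S_0$
and $\lambda=A_0+{\bf A}\cdot\n$ on all of $S_0$. As
$A_0^2-|{\bf A}|^2=m^2>0$, we have $\lambda\ge A_0-|{\bf A}|>0$ there. Hence
$S_0$ is closed in $S$, and $S_0=S$. So $\n:S\to S^2$ is a local diffeomorphism
and has degree $\pm1$. This is impossible, because $\n$ extends continuously to
the ball bounded by $S$. \hfill$\square$

\medskip
[Remark: on the whole of $S^3$ the hedgehogs are singular. So, for every radius,
the Hopf map is the only non-constant eikonal solution of the Faddeev--Niemi
model on $S^3$, up to isometries. Part (a) also classifies the $C^2$
$p$-harmonic morphisms from domains of ${\cal M}$ to the round $S^2$ for
exponents other than 2 and 3, and part (b) does so for the exponent 3.]

[Remark: Section 3 shows that the fibres cannot both expand and twist unless
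$W\propto\lambda$. This resembles the shear-free fluid conjecture of general
relativity. The relation between such fluids and generalized harmonic morphisms
is described by Slobodeanu \cite{Slo2}.]

\section{Symmetries of the submodels}

We now take $C=0$. A \emph{point symmetry} is a vector field on $\RR^3\times S^2$,
or on a connected open subset of it, whose local flow takes graphs of solutions
to graphs of solutions \cite{Olv}. As in \cite{ASG}, we name the groups which
these vector fields generate. We call $W$ \emph{exceptional} if it is not
proportional to $\lambda$, and either has the form (\ref{sph}) or obeys
(\ref{screw}) on some interval. By Theorem~\ref{T1}, a $W\not\propto\lambda$ is
exceptional exactly when there are non-constant solutions other than hedgehogs.

Every one-jet $(x,u,\nabla u)$ which obeys (\ref{eik}) with $\lambda>0$ is the
jet of a hedgehog, with centre $x_0=x-V/\lambda$. A point symmetry
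$\xi^j\partial_j+\phi\,\partial_u+\bar\phi\,\partial_{\bar u}$ must therefore
preserve (\ref{eik}) itself. With $u_j=\partial_ju$, this requires
\[
u_j\partial_j\phi+|\nabla u|^2\phi_{\bar u}-u_iu_j\partial_i\xi^j
-|\nabla u|^2u_j\xi^j_{\bar u}=0
\]
for all null vectors $\nabla u$. The four terms scale differently when
$\nabla u$ is multiplied by a complex number, so they vanish separately. Since
$\xi$ is real, it is a conformal Killing field of $\RR^3$ independent of $u$,
and $\phi$ is a holomorphic function of $u$ alone. This agrees with the
geometric symmetries of (\ref{eik}) found in \cite{ASG2}.

To first order in the flow parameter $t$, such a transformation multiplies
lengths in space by a factor $1-t\chi_1(x)$ and lengths on $S^2$ by a factor
$1+t\chi_2(\n)$. It then multiplies $\lambda$ by $1+t(\chi_1+\chi_2)$, and
$\theta$ by $1+t(\ep\chi_1+\beta\chi_2)$. By (\ref{dth}), a symmetry must obey
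\begin{equation}\label{sym}
\eth\,(\ep\chi_1+\beta\chi_2)=0
\end{equation}
on every solution. On a hedgehog $p=0$, so
$\ep\,\eth\chi_1+\beta\,\eth\chi_2=0$. A rotation of the target about $\n(x)$
changes the relative phase of the two terms at $x$, so each of them vanishes.
Since $V$ and $\lambda$ are arbitrary, $\ep(\lambda)\,d\chi_1=0$ and
$\beta(\lambda)\,d\chi_2=0$ for all $\lambda$.

As $\beta\not\equiv0$, the function $\chi_2$ is constant. A local homothety of
the unit sphere is an isometry, so $\chi_2=0$ and the target space symmetries
form $SU(2)$. If $W\propto\lambda$, all conformal transformations of space are
symmetries. Otherwise $\chi_1$ is constant, and the only candidate beyond the
Euclidean motions is the dilation. For it, (\ref{sym}) reads $\ep'p=0$. Then
either $p\equiv0$ for all solutions or $W$ is a pure power. By Section 3.1 and
Theorem~\ref{T2}(a), in both cases all non-constant solutions are hedgehogs.
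Conversely, dilations take hedgehogs to hedgehogs. This proves the following.

\begin{theorem}\label{T3}
For $W$ satisfying (\ref{hyp}), the point symmetry group of the static submodel
on $\RR^3$ is $C_3\times SU(2)$ if $W\propto\lambda$, is $E_3\times SU(2)$ if
$W$ is exceptional, and is ${\rm Sim}_3\times SU(2)$ in all other cases. The
Faddeev--Niemi submodel belongs to the last class.
\end{theorem}

The groups are defined in Table 1, which collects our results for flat space.

\begin{table}[ht]
\centering\small
\begin{tabular}{||l|l|c|c||}
\hline
submodel & non-constant local solutions & solitons & point symmetries\\
\hline
Nicole, AFZ & Hopf map, hedgehog$^a$ & Hopf map$^a$ & $C_3\times SU(2)$\\
\hline
Faddeev--Niemi & hedgehogs & none & ${\rm Sim}_3\times SU(2)$\\
\hline
exceptional $W$ & hedgehogs, and (\ref{screw}) or (\ref{sph}) & none &
$E_3\times SU(2)$\\
\hline
other $W\not\propto\lambda$ & hedgehogs & none & ${\rm Sim}_3\times SU(2)$\\
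\hline
\end{tabular}
\caption{The static eikonal submodels on $\RR^3$. $C_3$ is the conformal group,
$E_3$ the Euclidean group, and ${\rm Sim}_3$ the Euclidean group extended by
dilations. $^a$Up to conformal transformations.}
\end{table}

For the Nicole submodel we confirm the group found in \cite{ASG,ASG2}. For the
Faddeev--Niemi submodel those papers find $E_3\times SU(2)$. They apply Lie's
criterion to the field equation together with (\ref{eik}) and its first
derivatives. That criterion is always sufficient for a symmetry, but its
necessity rests on local solvability, that is, on every admissible second order
jet being the jet of a solution (\cite{Olv}, Section 2.6). Local solvability
fails here because of the higher order conditions of Section 3. This is why the
dilation is not visible at second order.

\section{Conclusions}

We have found all static solutions in flat space of the eikonal submodels with
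round target $S^2$, under the conditions (\ref{hyp}). The Faddeev--Niemi
submodel contains only constants and hedgehogs. No soliton of the full model
lies in it, and a solution of the full model can obey the eikonal equation on a
connected open set only if it is constant or a hedgehog there. The submodel is
invariant under dilations, in spite of the dimensionful coupling constant.
Nicole's soliton turns out to be the only eikonal soliton of the whole class, up
to conformal transformations.

Two restrictions should be kept in mind. We have used that the target metric is
round and that the energy is $SU(2)$ invariant. Modified Nicole models without
this invariance do have eikonal solitons of higher Hopf index \cite{Wer3}.
Further, we have treated static fields only, and the time-dependent submodels
remain to be classified.

\begin{thebibliography}{99}

\bibitem{FN} L.D. Faddeev and A.J. Niemi, Nature 387 (1997) 58.

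\bibitem{Ni} D.A. Nicole, J. Phys. G4 (1978) 1363.

\bibitem{AFZ} H. Aratyn, L.A. Ferreira and A.H. Zimerman, Phys. Rev. Lett. 83
(1999) 1723.

\bibitem{AFSG} O. Alvarez, L.A. Ferreira and J. S\'anchez-Guill\'en, Nucl. Phys.
B529 (1998) 689.

\bibitem{ASG} C. Adam and J. S\'anchez-Guill\'en, \emph{Knot soliton models,
submodels, and their symmetries}, arXiv preprint, November 2005.

\bibitem{ASG2} C. Adam and J. S\'anchez-Guill\'en, JHEP 0501 (2005) 004;
hep-th/0412028.

\bibitem{Cho} Y.M. Cho, Phys. Rev. Lett. 87 (2001) 252001.

\bibitem{Ada} C. Adam, J. Math. Phys. 45 (2004) 4017; math-ph/0312031.

\bibitem{Wer1} A. Wereszczy\'nski, \emph{Knotted configurations with arbitrary
Hopf index from the eikonal equation}, hep-th/0410148.

\bibitem{Wer2} A. Wereszczy\'nski, \emph{Knots, braids and hedgehogs from the
eikonal equation}, math-ph/0506035.

\bibitem{ASGW} C. Adam, J. S\'anchez-Guill\'en and A. Wereszczy\'nski,
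\emph{Integrability from an abelian subgroup of the diffeomorphism group},
hep-th/0511277.

\bibitem{BW} P. Baird and J.C. Wood, \emph{Harmonic Morphisms between Riemannian
Manifolds}, Oxford University Press, 2003.

\bibitem{Bry} R.L. Bryant, \emph{Harmonic morphisms with fibers of dimension
one}, Comm. Anal. Geom. 8 (2000) 219; dg-ga/9701002.

\bibitem{Pan} R. Pantilie, \emph{Harmonic morphisms with one-dimensional fibres
on conformally-flat Riemannian manifolds}, math/0610361.

\bibitem{Hel} S. Heller, \emph{Harmonic morphisms on conformally flat
3-spheres}, arXiv:0902.4558.

\bibitem{BG} P. Baird and S. Gudmundsson, Math. Ann. 294 (1992) 611.

\bibitem{Lou} E. Loubeau, Differential Geom. Appl. 12 (2000) 219.

\bibitem{OW} Y.-L. Ou and S.W. Wei, Beitr\"age Algebra Geom. 45 (2004) 637.

\bibitem{Slo1} R. Slobodeanu, \emph{On the geometrized Skyrme and Faddeev
models}, arXiv:0809.4864.

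\bibitem{GLZ} A. Guerra, X. Lamy and K. Zemas, \emph{Global minimality of the
Hopf map in the Faddeev--Skyrme model with large coupling constant}, preprint.

\bibitem{WZ} G. Wang and M. Zhang, \emph{The sharp curl-Sobolev inequality},
arXiv:2607.23827.

\bibitem{Mor} C.B. Morrey, Amer. J. Math. 80 (1958) 198.

\bibitem{Slo2} R. Slobodeanu, \emph{Perfect fluids from high power
sigma-models}, arXiv:1006.1133; \emph{Shear-free perfect fluids with linear
equation of state}, arXiv:1301.5508.

\bibitem{Olv} P.J. Olver, \emph{Applications of Lie Groups to Differential
Equations}, 2nd ed., Springer, New York, 1993.

\bibitem{Wer3} A. Wereszczy\'nski, Eur. Phys. J. C41 (2005) 265.

\end{thebibliography}

\end{document}
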